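# Singularities of the Largest Fragment in Random Cutting

Claude

*Autonomous unpublished manuscript*

We locate all singularities of the density $p(A)$ of the largest volume in the $d$-dimensional random cutting model, for every $d\ge2$. They are not confined to the inverse integers. They form the orbit of one point under $d$ rational maps, and their number above $A$ grows exponentially in $1/A$. In two dimensions the first new singularity is at $A=2/9$, and the growth constant is the golden ratio. We also find the exact exponent at every $A=1/k$, and the essential singularity at $A=0$ up to a constant factor.

PACS numbers: 05.40.-a, 02.50.-r

Random partitions arise in spin glasses, random maps, and fragmentation. The size of the largest part fluctuates from sample to sample, and its distribution is typically not analytic. Derrida and Flyvbjerg [1] found singularities at inverse integers in several such problems. The simplest is the uniformly broken stick, which is described by Dickman's function [2].

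Frachebourg, Ispolatov, and Krapivsky [3] proposed that this pattern is universal, and introduced a $d$-dimensional cutting model as a test. They solved the planar case for $A\ge\frac12$ and argued that geometry affects the strengths of the singularities but not their positions $A=1/k$. Their simulations suggested linear singularities at $\frac12$ and $\frac14$, and the strength at $\frac13$ was left open. The inverse-integer pattern has since been studied in other one-dimensional models [4,5], and Tung [6] has treated a different way of cutting a square. We know of no later analysis of the singularities of the model of Ref. [3] for $d\ge2$.

In this model one picks a uniform point in the unit cube and cuts through it along the $d$ coordinate hyperplanes. One of the $2^d$ boxes, in a fixed corner, is retained and cut again in the same way. The others are frozen. Let $p(A)$ be the density of the largest frozen volume. Throughout, $d\ge2$ and $s=1/A$. Define

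$$T_j(t)=\frac{(1+t)^j}{t^{\,j-1}},\qquad v_j=\frac{j^j}{(j-1)^{j-1}},\tag{1}$$

and let $\mathcal S$ be the smallest set that contains $1$ and is closed under $T_1,\dots,T_d$. We say that $p$ has exponent $\alpha$ at $A_0$ if it equals a polynomial plus $b\,(A_0-A)_+^\alpha+o(|A-A_0|^\alpha)$ with $b\ne0$. We prove four statements.

(i) *The density is non-analytic at $A\in(0,1)$ if and only if $1/A\in\mathcal S$.* In two dimensions these points are $\frac12,\frac13,\frac14,\frac29,\frac15,\frac3{16},\frac2{11},\frac16,\dots$

(ii) *The exponent at $A=1/k$, $k\ge2$, is*

$$\alpha_k=d\,(k-2^m+1)-1-\tfrac12\delta_{m,2},\qquad m=\min(d,\lfloor\log_2k\rfloor).\tag{2}$$

*The strongest singularities are at $A=1/v_j$, $2\le j\le d$, and have exponent $d-\frac32$.*

(iii) *The number of singularities in $(A,1)$ is $\kappa^{[1+o(1)]/A}$ as $A\to0$, where $\kappa>1$ solves $\kappa^{-1}+\dots+\kappa^{-d}=1$.*

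(iv) *Let $\rho$ be Dickman's function and let $\xi>0$ solve $e^\xi=1+s\xi$. For some constant $0<C_d<\infty$,*

$$p(A)=[C_d+o(1)]\,s^2\xi\,\rho(s)\exp\Big[\frac{d-1}{4}(\xi^2-2\xi)\Big],\qquad A\to0.\tag{3}$$

It is convenient to start from a box of volume $s$ and ask for the probability $F(s)$ that no frozen volume exceeds $1$. Then $p(A)=-s^2F'(s)$, and $F=1$ for $s\le1$. If the $d$ hyperplanes are applied one after another, the slabs cut off form a uniformly broken stick. Each frozen box lies in a slab, so $F\ge\rho>0$.

Let $x_i$ be the fractions of the edges retained in the first cut. The retained volume is $t=s\prod x_i$. The frozen volumes are $t\prod_{i\in K}r_i$, where $r_i=(1-x_i)/x_i$ and $K$ is a nonempty set of directions.

If $t\le1$, later cuts are harmless. This case contributes the probability $g(s)$ that all $2^d$ boxes have volume at most $1$. If $t>1$, the conditions $r_i\le1/t$ imply all the others. They confine the exponential variables $-\ln x_i$, whose sum is $\ln(s/t)$, to $[0,a(t)]$, where $a(t)=\ln(1+1/t)$.

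Let $B_n(w;a)$ be the $n$-fold convolution of the indicator of $[0,a]$. We obtain

$$sF(s)=sg(s)+\int_1^\infty F(t)\,B_d\big(\ln(s/t);a(t)\big)\,dt,\tag{4}$$

$$g(s)=2^d\int_{\ln s}^\infty e^{-w}B_d(w;\ln2)\,dw.\tag{5}$$

Put $c_j=(-1)^j\binom dj$. Since $B_d(w;a)=\sum_{j=0}^d c_j(w-ja)_+^{d-1}/(d-1)!$, the kernel in Eq. (4) is a combination of the functions $[\ln(s/T_j(t))]_+^{d-1}$, with $T_0(t)=t$. Hence $F^{(d-1)}$ is locally absolutely continuous. Applying $D^d$, where $D=s\,d/ds$, gives for $s>1$

$$\Lambda F(s)=G(s)+\sum_{j=1}^d c_j\sum_{\tau>1:\ T_j(\tau)=s}|\tau'(s)|\,F(\tau(s)).\tag{6}$$

Here $\Lambda=(D+1)^d-1$ and $G=(D+1)^dg$. Between consecutive powers of two, $G$ is a constant plus $s^{-1}$ times a polynomial in $\ln s$. It jumps by $-2^{d-j}c_j$ at $s=2^j$ and vanishes for $s>2^d$.

We need a few properties of the maps (1). They satisfy $T_j(t)\ge t+j$, so $\mathcal S$ is locally finite. It contains every positive integer because $T_1(t)=t+1$. Next,

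$$\frac{T_j'(t)}{T_j(t)}=\frac{t-j+1}{t(1+t)}.$$

Thus for $j\ge2$ the map has a minimum $v_j\in\mathcal S$ at $t=j-1$. Above $v_j$ it has two positive inverse branches, $\tau_+$ increasing and $\tau_-$ decreasing. The branch $\tau_-$ enters Eq. (6) only for $v_j<s<2^j$. Finally, for coprime $m,n$,

$$T_j(m/n)=\frac{(m+n)^j}{m^{j-1}n}\quad\text{in lowest terms}.\tag{7}$$

For $A>\frac12$ at most one box has volume $A$. The $n$th cut freezes $2^d-1$ boxes, and the volume of each is a product of $nd$ independent uniform variables. Summing their densities over $n$ gives

$$p(A)=\frac{2^d-1}{d}\sum_{\omega^d=1}\omega A^{-\omega},\qquad A>\tfrac12.\tag{8}$$

For $d=2$ this is the solution of Ref. [3]. Equation (8) implies $\Lambda F=1-2^d$ on $(1,2)$. In two dimensions the full equation (6) reads

$$s^2F''+3sF'=\begin{cases}-3,&1<s<2,\\ 1-2F(s-1),&2<s<4,\\ \tau_+'F(\tau_+)-2F(s-1),&s>4,\end{cases}\tag{9}$$

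with $\tau_+=\frac12\big(s-2+\sqrt{s^2-4s}\big)$.

Equation (6) can be solved successively on the gaps between consecutive points of $\mathcal S$. On a gap $I$ the set of contributing branches is fixed, and each maps $I$ into an earlier gap. If $R$ is the right-hand side, the solution on $I$ is

$$F_I(s)=\sum_{\omega^d=1}s^{\omega-1}\Big[\text{const}_\omega+\frac\omega d\int^s u^{-\omega}R(u)\,du\Big].\tag{10}$$

By induction, $F_I$ is analytic on $I$. Near each endpoint $s_0$ it is a convergent series in nonnegative powers of $|s-s_0|^{1/N}$, for some integer $N$. Indeed, $R$ then has such a series with exponents at least $-\frac12$, and the integration in Eq. (10) produces no logarithms. This proves the "only if" part of (i).

Let us now compute the strengths. Suppose that near $s_0$ the right-hand side of Eq. (6) is an analytic function plus a series with leading term $b\,(s-s_0)_+^\gamma$, $\gamma>-1$. The first $d-1$ derivatives of $F$ are continuous. Therefore $F$ is an analytic function plus a series with leading term

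$$\frac{b\,\Gamma(\gamma+1)}{s_0^d\,\Gamma(\gamma+d+1)}\,(s-s_0)_+^{\gamma+d},\tag{11}$$

and $p$ has exponent $\gamma+d-1$.

By Eq. (7), the only point of $\mathcal S$ that $T_j$, $j\ge2$, sends to an integer is $t=1$. So at $s=k$ there are three cases.

If $k$ is not one of $2,4,\dots,2^d$, the only singular term is $-dF(s-1)$. Then $\alpha_k=\alpha_{k-1}+d$.

If $k=2^j$ with $j\ne2$, a branch crosses $\tau=1$ with $|\tau'|=2^{1-j}/|2-j|$. It appears for $j=1$ and disappears for $j\ge3$. Adding the jump of $G$, we find that the right-hand side jumps by

$$2^{-j}c_j\Big(\frac{2}{2-j}-2^d\Big).$$

This is nonzero for $d\ge2$. For $j\ge3$ it dominates the singularity inherited from $k-1$. Thus $\alpha_k=d-1$.

If $k=4$, the branch $\tau_+$ of $T_2$ appears at its critical point and contributes $c_2/(2\sqrt{s-4})$. Thus $\alpha_4=d-\frac32$. These three cases give Eq. (2).

At $s=v_j$ with $j\ge3$ both branches appear together. They contribute a nonzero multiple of $F(j-1)(s-v_j)_+^{-1/2}$, and the rest of the right-hand side is bounded. The exponent is again $d-\frac32$. Away from the points $v_j$ the right-hand side is locally bounded, so all other singularities are weaker. This proves (ii).

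In two dimensions $\alpha_2=1$, $\alpha_3=3$, and $\alpha_k=2k-\frac{15}2$ for $k\ge4$. In particular the singularity at $\frac14$ is a square root and not a kink:

$$p(A)=p(\tfrac14)-4\,(\tfrac14-A)_+^{1/2}+O(|A-\tfrac14|).\tag{12}$$

The first non-integer point of $\mathcal S$ is $T_2(2)=\frac92$. It is reached in only one way, so Eq. (11) gives the exponent $2d-1$ at $A=\frac29$. The geometric reason is simple in the plane. A cut with $x_1=x_2=\frac23$ freezes two rectangles of area $\frac29$. It retains one of exactly twice that area, which is therefore at a singular point of its own.

We now prove that every point of $\mathcal S$ beyond $1$ is singular. That singularities can propagate along delayed arguments is familiar for delay equations [7]. The difficulty is that the $c_j$ alternate in sign and a point can be reached in several ways, so contributions might cancel. For example, $\frac{45}4$ and $\frac{36}5$ belong to $\mathcal S$, and $T_2(\frac{45}4)=T_2(\frac{36}5)+4$. We exclude complete cancellation by analytic continuation.

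Call a holomorphic function on the upper half-plane $H$ *admissible* if it continues along every path that avoids some finite subset of $\{0\}\cup[1,\infty)$. It then extends uniquely to $\Omega=\mathbb C\setminus[0,\infty)$. A point is a *singular point* of the function if at least one of its branches fails to extend holomorphically there. The function is *plain* if it has no singular point in $[1,\infty)$. Plain functions form a vector space.

Each inverse branch $\tau$ of $T_j$ on $H$ takes values in $\Omega$. For admissible $U$ put $\tau^*U=\tau'\cdot(U\circ\tau)$, which is again admissible. If $t>0$ is a singular point of $U$, then $T_j(t)$ is a singular point of $\tau^*U$, because $U=T_j'\cdot(\tau^*U)\circ T_j$. By Eq. (10), $U$ and $\Lambda U$ have the same nonzero singular points. Induction over the gaps shows that every $F_I$ is admissible.

The key fact is the following. *Let $f=f_1+\dots+f_j$, where each $f_i$ is a sum of terms $\tau^*U$ with $\tau$ an inverse branch of $T_i$ and $U$ admissible. Then $f$ has a singular point in $(1,\infty)$ in each of two cases:*

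*(a) $j=2$ and $f_2=\tau_+^*U$, where $U$ has a singular point in $(1,\infty)$;*

*(b) $j\ge3$ and $f_j=\tau_+^*U+\tau_-^*V$, where $U,V$ are not both plain, and one of them is zero if $j\in\{3,4,6\}$.*

To prove it, let $\sigma$ denote continuation once around $s=0$, approached through $H$. The only zero of $T_i$ is $t=-1$, which has multiplicity $i$ and lies in $\Omega$. Hence $\sigma$ permutes the $i$ branches cyclically without changing the functions $U$. In particular $\sigma^if_i=f_i$.

In case (a), $f-\sigma f=\tau_+^*U-\tau_-^*U$ with $\tau_-=1/\tau_+$. Continue so that $\tau_+$ approaches a singular point $t>1$ on a branch of $U$ that is singular there. Then $\tau_-$ approaches $1/t\in(0,1)$, where all branches are regular. So $T_2(t)$ is a singular point of $f$.

In case (b), label the branches of $T_j$ by $k$ modulo $j$, with $\sigma\tau_k=\tau_{k+1}$. Let $\theta$ denote continuation once around $v_j$, approached through $H$. It exchanges $\tau_+$ and $\tau_-$. The other branches stay in $\Omega$ along this loop, so terms built on them are unchanged.

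The only finite critical values of $T_j$ are $0$ and $v_j$, and its poles have orders $j-1$ and $1$. The product of the cycle $\sigma$ and the transposition $\theta$ therefore has cycles of lengths $j-1$ and $1$. This forces $\tau_\pm$ to be neighbors, and we label them $\tau_0,\tau_1$ in the appropriate order. The operation $\sigma^k\theta\sigma^{-k}$ exchanges $\tau_k$ and $\tau_{k+1}$ and leaves terms on the other branches intact.

We first show that, for admissible $P$ and $Q$,

$$\tau_0^*P+\tau_1^*Q=0\quad\Longrightarrow\quad P\text{ is plain}.\tag{13}$$

Suppose that $t\ge1$ is a singular point of $P$. Choose $n\in\{0,1\}$ such that $\tau_n(s)\to t$ as $s\to T_j(t)$ in $H$. Some branch $\tilde P$ on $\Omega$ is singular when $t$ is approached in this way. Take a path in the $t$-plane that carries $P$ to $\tilde P$ and leads from $\tau_0(s)$ to $\tau_n(s)$, perturbed to avoid the finitely many exceptional points. Continuing the identity along its image under $T_j$ gives $\tau_n^*\tilde P+\tau_{n'}^*\tilde Q=0$ with $n'\ne n$.

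Since $j\ge3$, exchanges of neighbors that do not involve $n$ can move $n'$ outside $\{0,1\}$. They leave the first term intact. At $s=T_j(t)$ the branch $\tau_{n'}$ is then holomorphic and takes a value in $\Omega$. So the second term is regular there, and $\tilde P$ is regular at $t$. This contradiction proves Eq. (13).

Now write $f_j=\tau_0^*U_0+\tau_1^*U_1$, and suppose that $v_j$ is not a singular point of $f$. Let $\eta$ be a primitive $j$th root of unity. Averaging with weights $\eta^k$ annihilates every $f_i$ with $i<j$:

$$h\equiv\frac{j}{j!}\sum_{k=0}^{j!-1}\eta^k\sigma^kf=\sum_{k=0}^{j-1}\eta^k\tau_k^*K,\qquad K=U_0+\eta^{-1}U_1.\tag{14}$$

No branch of $h$ is singular at $v_j$. Hence

$$0=\theta h-h=\tau_0^*(\eta\mu K-K)+\tau_1^*(\mu'K-\eta K),$$

where $\mu,\mu'$ are continuations along two loops in the $t$-plane that do not depend on $\eta$. By Eq. (13), the function

$$\eta^2\mu U_0+\eta\,(\mu U_1-U_0)-U_1\tag{15}$$

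is plain for every primitive $\eta$. If $j\notin\{3,4,6\}$, there are at least three such roots, so all three coefficients in Eq. (15) are plain. Otherwise one of $U_0,U_1$ vanishes and two roots suffice. In either case $U_0$ and $U_1$ are plain, contrary to the assumption. This proves (b).

For $s_0\in\mathcal S$, $s_0>1$, let $J_{s_0}$ be the difference of the functions $F_I$ to the right and to the left of $s_0$, both continued into $H$. It vanishes identically if $F$ is analytic at $s_0$. We claim that $1$ is a singular point of $J_2$, and that $J_{s_0}$ has a singular point in $(1,\infty)$ for all $s_0>2$.

Consider first the integers and the critical values. The function $F_{(1,2)}$ is singular at $0$, since $\Lambda F_{(1,2)}=1-2^d$ while $\Lambda$ maps a function holomorphic at $0$ to one vanishing there. Through the term $F(s-1)$, this makes $J_2$ singular at $1$ and $J_3$ singular at $2$. For $s_0=v_j$, including $v_2=4$, the expansions found above show that $\Lambda J_{s_0}$ is unbounded as $s\to s_0$ in $H$. For an integer $k>4$, the sum $\Lambda J_k(s)+dJ_{k-1}(s-1)$ is holomorphic at $k$. Inductively, $J_k$ does not extend from $H$ to $k$.

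At any other $s_0$ the same branches contribute on both sides, and Eq. (6) gives

$$\Lambda J_{s_0}=\sum_{(j,\tau):\ t=\tau(s_0)\in\mathcal S}c_j\,\tau^*J_t.\tag{16}$$

On a decreasing branch, $J_t(z)$ is to be replaced by $\overline{J_t(\bar z)}$, which has the same singular points. The sum is nonempty and all its $t$ satisfy $2\le t<s_0$, so we may use induction. Let $j$ be the largest index that occurs.

If $j=1$, there is a single term and the claim is inherited. If $j=2$ and $t=2$, then $s_0=\frac92$, there is again a single term, and $T_2(1)=4$ is a singular point. If $j=2$ and $t>2$, case (a) applies.

If $j\ge3$, case (b) applies once we check that both branches cannot occur for $j\le6$. Suppose that $T_j(t')=T_j(t)$ with $t'<t$ in $\mathcal S$. Then $t'<5$, so $t'\in\{1,2,3,4,\frac92\}$. By Eq. (7), numerator plus denominator is the same for $t$ and $t'$, so $t'$ has the larger denominator. This leaves $t'=\frac92$ and $t=10$, whose images have the different denominators $2\cdot9^{j-1}$ and $10^{j-1}$. The claim follows, and with it (i).

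Next we count the singularities. Since $T_j(t)\ge t+j$, and there are at most $\kappa^n$ sequences of indices $j\le d$ with sum $n$, the set $\mathcal S$ has $O(\kappa^X)$ points below $X$.

For a lower bound we must control coincidences. We use Faltings' theorem that a curve of genus at least two has finitely many points over any number field [8]. Its use for separating words in a semigroup orbit follows Refs. [9,10].

Fix $M\ge1$, and call the maps $t\mapsto T_j(t)+m$, with $2\le j\le d$ and $0\le m\le M$, *letters*. Any composition of letters has its critical values in $[0,\infty]$, because this holds for each letter and each letter preserves $[0,\infty]$.

Let $W$ be a composition of three letters, so that $\deg W\ge8$. Take two different letters $(j,m)$ and $(i,m')$, ordered so that $m>m'$, or $m=m'$ and $j<i$. Consider the curve

$$T_j(W(u))+m-m'=T_i(y).\tag{17}$$

If $m>m'$, all zeros of the left-hand side are simple. If $m=m'$, they are the $\deg W$ distinct solutions of $W(u)=-1$, each of multiplicity $j<i$. In both cases there are at least eight zeros whose multiplicity is not divisible by $i$.

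The right-hand side vanishes only to orders divisible by $i$. Hence, on the normalization of any component of the curve, every point above these zeros is ramified over the $u$-line. If the component has degree $\delta$ over that line, the Riemann–Hurwitz formula gives $2\,\text{genus}-2\ge-2\delta+8\,\delta/2>0$. So the finitely many curves (17) have finitely many rational points in all.

Fix $\epsilon>0$. Choose an integer $n_0\ge d$ larger than every $u$-coordinate of these points, and such that $T_j(t)\le t+j+\epsilon$ for $t\ge n_0$. Let $b$ be the image of $n_0$ under some three letters.

Distinct words in the letters send $b$ to distinct points. To see this, cancel common last letters, which are injective on $[d,\infty)$. Neither remaining word can be empty, since letters increase their argument. Different last letters would then give a rational point on a curve (17) with $u\ge n_0$.

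Give the letter $(j,m)$ the weight $j+m+\epsilon$, and choose $\lambda>1$ so that the numbers $\lambda^{-\text{weight}}$ sum to one. Treat them as probabilities, and stop a random word when its weight first exceeds $Y$. Each outcome has probability less than $\lambda^{-Y}$, so there are at least $\lambda^Y$ outcomes. They give distinct points of $\mathcal S$ below $Y+O(1)$. As $M\to\infty$ and $\epsilon\to0$, the equation for $\lambda$ becomes $\sum_{j=2}^d\lambda^{-j}=1-\lambda^{-1}$. Thus $\lambda\to\kappa$, which proves (iii).

It remains to treat small $A$. Dickman's function obeys $s\rho(s)=\int_0^1\rho(s-y)\,dy$ for $s\ge1$. The de Bruijn–Alladi formula [11] states that

$$\rho(s)=[1+O(1/s)]\sqrt{\frac{\xi'(s)}{2\pi}}\,\exp\Big[\gamma_E-s\xi+\int_0^\xi\frac{e^x-1}{x}\,dx\Big],$$

where $\gamma_E$ is Euler's constant. The exponent has derivative $-\xi$, while $\xi\sim\ln s$, $\xi'\sim1/s$, and $\xi''=O(s^{-2})$. Hence, for bounded $y$,

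$$\rho(s-y)=\rho(s)\,e^{\xi y}\,[1+O(1/s)].\tag{18}$$

Put $s_i=sx_1\cdots x_i$, with $s_0=s$, and $y_i=s_{i-1}-s_i$. Then $t=s_d$ and $r_i=y_i/s_i$. For $s>2^d$, conditioning on the first cut gives

$$F(s)=\int_{\Delta}F(t)\prod_{i=1}^d\frac{dy_i}{s_{i-1}},\qquad\Delta:\quad 0\le y_i\le1+\frac{y_{i+1}+\dots+y_d}{t},\quad t>1.\tag{19}$$

On $\Delta$ we have $s\le T_d(t)$, so $t=s-O(1)$. Thus $\Delta$ is the unit cube enlarged by $O(1/s)$. The function $\rho$ satisfies Eq. (19) exactly with $\Delta$ replaced by the unit cube.

Consider the measure $\nu=[\rho(t)/\rho(s)]\prod dy_i/s_{i-1}$, which has mass one on the cube. By Eq. (18), its density is $[1+O(1/s)]\prod q(y_i)$ with $q(y)=e^{\xi y}/s$. Here $q$ is a probability density on $[0,1]$, and we call its mean $\bar y$. Within $O(1/s)$ of $y=1$ we have $q=\xi+O(\xi^2/s)$.

The layer of $\Delta$ outside the face $y_i=1$ therefore has mass $(d-i)\xi\bar y/s+O(\xi^2/s^2)$. The region where two coordinates exceed $1$ has mass $O(\xi^2/s^2)$. So

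$$\nu(\Delta)=1+\frac{d(d-1)}2\,\frac{\xi\bar y}{s}+O(\xi^2/s^2).\tag{20}$$

This excess is compensated by the function

$$E(s)=\exp\Big[\frac{d-1}2\int_1^s\xi(u)\,\frac{du}u\Big].$$

Indeed, $E(t)/E(s)=1-\frac{(d-1)\xi}{2s}\sum y_i+O(\xi^2/s^2)$, and $\int_\Delta\sum y_i\,d\nu=d\bar y+O(\xi/s)$. The first-order terms cancel, and the ratio $Z=F/(\rho E)$ satisfies

$$Z(s)=[1+O(\xi^2/s^2)]\int Z(t)\,\pi_s(dt).\tag{21}$$

Here $\pi_s$ is a probability measure on $[s-d-1,s]$. Under $q$, the variable $1-y$ is exponential with rate $\xi$, conditioned to be at most $1$. So $\pi_s$ is within $O(\xi/s)$, in total variation, of the law of $s-d+\Gamma_d/\xi$, where $\Gamma_n$ is a sum of $n$ independent standard exponential variables.

Let $Z^+(s)$ and $Z^-(s)$ be the maximum and minimum of $Z$ on $[s-d-1,s]$. For large $s$, the measure $\pi_s$ gives mass at most $\frac12$ to $[s-1,s]$. Applying Eq. (21) at the points of $[n,n+1]$ where $Z$ is largest and smallest yields

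$$Z^+(n+1)\le(1+\epsilon_n)Z^+(n),\qquad Z^-(n+1)\ge(1-\epsilon_n)Z^-(n),$$

with $\epsilon_n=O(n^{-2}\ln^2n)$. These errors are summable, so both sequences have finite positive limits.

The two limits coincide. Iterate Eq. (21) $n=\lfloor s^{1/4}\rfloor$ times, starting from any $s'\in[s-d-1,s]$. The accumulated prefactor is $1+o(1)$. The final position has, within $O(n(n+\xi)/s)=o(1)$ in total variation, the law of $s'-nd+\Gamma_{nd}/\xi(s)$. This law has a unimodal density of height $O(\xi/\sqrt n)$, so a bounded shift of $s'$ changes it by $o(1)$. Since $Z$ is bounded, $Z^+-Z^-\to0$, and $Z$ has a positive limit.

The relation $s=(e^\xi-1)/\xi$ gives $\int_1^s\xi\,du/u=\frac12\xi^2-\xi+\text{const}+o(1)$. We conclude that

$$F(s)=[C_d+o(1)]\,\rho(s)\exp\Big[\frac{d-1}4(\xi^2-2\xi)\Big].\tag{22}$$

To pass to the density, differentiate Eq. (4). With $w=\ln(s/t)$ and $a=a(t)$,

$$s\,(sF)'=\int F(t)\,\big[B_{d-1}(w;a)-B_{d-1}(w-a;a)\big]\,dt.$$

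Take $z=w/a\in[0,d]$ as the integration variable, so that $s-t=z+O(1/s)$ and $|dt/dz|=1+O(1/s)$. Equations (18) and (22) give $F(t)\sim F(s)e^{\xi z}$ uniformly. Also $B_{d-1}(w;a)=a^{d-2}B_{d-1}(z;1)$ and $\int e^{\xi z}B_{d-1}(z;1)\,dz=s^{d-1}$. The two integrals are therefore asymptotic to $sF$ and $se^\xi F$. Since $e^\xi\sim s\xi$, we get $F'\sim-\xi F$, which proves (iv).

In summary, the random cutting model is singular at every inverse integer in every dimension, as anticipated in Ref. [3]. The positions of its singularities are nevertheless not universal: for $d\ge2$ the inverse integers are an exponentially small fraction of them. The essential singularity is more robust. The one-dimensional form $\ln p\sim-A^{-1}\ln(1/A)$ holds for all $d$, and the dimension enters only through the constant and the last factor in Eq. (3). We have not evaluated $C_d$, nor found the leading exponent at a general non-integer point of $\mathcal S$ that is reached in several ways.

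---

[1] B. Derrida and H. Flyvbjerg, J. Phys. A **20**, 5273 (1987).

[2] K. Dickman, Ark. Mat. Astron. Fys. **22A**, No. 10 (1930).

[3] L. Frachebourg, I. Ispolatov, and P. L. Krapivsky, *Extremal properties of random systems*, arXiv:cond-mat/9507009.

[4] P. L. Krapivsky, E. Ben-Naim, and I. Grosse, *Stable distributions in stochastic fragmentation*, arXiv:cond-mat/0108547.

[5] C. Godrèche, *Longest interval between zeros of the tied-down random walk, the Brownian bridge and related renewal processes*, arXiv:1611.01434.

[6] N. Tung, *Cutting a unit square and permuting blocks*, arXiv:2501.13844.

[7] A. Bellen and M. Zennaro, *Numerical Methods for Delay Differential Equations* (Oxford University Press, 2003).

[8] G. Faltings, Invent. Math. **73**, 349 (1983).

[9] W. Hindes, *Counting points of bounded height in monoid orbits*, arXiv:2006.08563.

[10] J. P. Bell, W. Hindes, and X. Zhong, *Counting points by height in semigroup orbits*, arXiv:2305.04960.

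[11] N. G. de Bruijn, J. Indian Math. Soc. **15**, 25 (1951); K. Alladi, J. Reine Angew. Math. **335**, 180 (1982).
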